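\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Sp}[1]{\mathcal S^{#1}}
\newcommand{\dd}{\Psi_{f,\lambda}}
\newcommand{\rank}{\operatorname{rank}}

\title[An elementary proof of Arazy's conjecture]
{Arazy's conjecture on Schur multipliers: an elementary proof for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B10; Secondary 47A55, 15A60}
\keywords{Schur multiplier, Schatten ideal, divided difference, weak type estimate}

\begin{document}

\begin{abstract}
Let $|f'(t)|\lesssim|t|^\alpha$ and $\lambda\in\ell^r$. Huang and
Sukochev proved that the divided differences of every such $f$ along
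every such $\lambda$ form a Schur multiplier from $\Sp q$ to $\Sp p$
if and only if
\[
 \frac1p\le\frac\alpha r+\min\Bigl\{1,\frac1q\Bigr\}.
\]
Their proof depends on deep estimates for Lipschitz functions of
operators. We give a short proof, for all $0<p,q\le\infty$, from
textbook facts on singular values and Brouwer's fixed point theorem.
The main step writes any matrix as a quasicommutator with a matrix of
small rank, plus a term of small Hilbert--Schmidt norm. It also gives
the matrix case of the Nazarov--Peller conjecture, with constant $3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notations}
The singular values of a compact operator $A$ are denoted by
$s_1(A)\ge s_2(A)\ge\cdots$; for a finite matrix, the list is
continued by zeros. For $0<p\le\infty$, put
$\|A\|_p=\|(s_n(A))_n\|_{\ell^p}$, and let $\Sp p$ consist of the
compact operators on $\ell^2$ with $\|A\|_p<\infty$. This space is
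complete, finite matrices are dense in it, and $\|A\|_p$ is
nonincreasing in $p$. We write $D_u$ for the diagonal matrix with
diagonal $u$, and we apply functions to vectors coordinatewise.

A matrix $M=(m_{jk})$ acts on finite matrices $A=(a_{jk})$ by
$S_M(A)=(m_{jk}a_{jk})$. We call $S_M:\Sp q\to\Sp p$ bounded if this
map has a bounded extension. Comparing entries, we see that
\begin{equation}\label{eq:HS}
 \|S_M(A)\|_2\le\sup_{j,k}|m_{jk}|\,\|A\|_2 .
\end{equation}
We use trace duality, the quasi-triangle inequality for $\|\cdot\|_p$,
and the following classical facts about finite matrices (see
\cite{Simon,FK}).
\begin{enumerate}
\item[(a)] $s_n(Y)\le n^{-1/2}\|Y\|_2$, and
$s_n(Y+Z)\le s_{n-\rank Z}(Y)$ for $n>\rank Z$.
\item[(b)] $\|YZ\|_p\le\|Y\|_u\|Z\|_v$ if $0<u,v\le\infty$ and
$1/p=1/u+1/v$.
\item[(c)] If $1\le q<\infty$ and $(\xi_n)$, $(\eta_n)$ are
orthonormal systems, then
$\sum_n|\langle Y\eta_n,\xi_n\rangle|^q\le\|Y\|_q^q$. In particular,
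the diagonal blocks $Y_m$ of a block matrix $Y$ satisfy
$\sum_m\|Y_m\|_q^q\le\|Y\|_q^q$ (take the singular vectors of the
blocks).
\end{enumerate}

\subsection{Arazy's conjecture}
Fix $0<\alpha,r<\infty$. Let $\mathcal F_\alpha$ be the class of all
$f\in C^1([-1,1])$, real or complex, such that
\[
 f(0)=0,\qquad
 L_\alpha(f):=\sup_{0<|t|\le1}|t|^{-\alpha}|f'(t)|<\infty .
\]
The function
\[
 f^{[1]}(a,b)=\int_0^1f'\bigl(b+s(a-b)\bigr)\,ds
\]
equals $(f(a)-f(b))/(a-b)$ for $a\ne b$ and $f'(a)$ for $a=b$. It is
continuous on $[-1,1]^2$, and
\begin{equation}\label{eq:pointwise}
 |f^{[1]}(a,b)|\le L_\alpha(f)\max\{|a|,|b|\}^\alpha .
\end{equation}
For a sequence $\lambda\in\ell^r$ with terms in $[-1,1]$, put
$\dd=(f^{[1]}(\lambda_j,\lambda_k))_{j,k\ge1}$.

Suppose that $1/p=1/q+\alpha/r$. Arazy \cite{Arazy} showed that
$S_{\dd}:\Sp q\to\Sp p$ is bounded if $1\le p\le2\le q\le\infty$, and
conjectured that the same is true for $1\le p\le q\le2$ and for
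$2\le p\le q\le\infty$. Potapov, Sukochev and Tomskova \cite{PST}
obtained boundedness for all $1<q<\infty$, including targets with
$p<1$. The remaining exponents were settled by Huang and Sukochev
\cite{HS}.

\subsection{Main result}
We give a new proof of their classification.

\begin{theorem}[{\cite[Theorem~1.1]{HS}}]\label{thm:main}
For $0<\alpha,r<\infty$ and $0<p,q\le\infty$, conditions \textup{(i)}
and \textup{(ii)} below are equivalent.
\begin{enumerate}
\item[(i)] $S_{\dd}:\Sp q\to\Sp p$ is bounded whenever
$f\in\mathcal F_\alpha$ and $\lambda\in\ell^r$ has its terms in
$[-1,1]$.
\item[(ii)] The exponents satisfy
\begin{equation}\label{eq:condition}
 \frac1p\le\frac\alpha r+\min\Bigl\{1,\frac1q\Bigr\}.
\end{equation}
\end{enumerate}
\end{theorem}

For $q\le1$, the proof in \cite{HS} rests on the weak $(1,1)$ theorem
of Caspers, Potapov, Sukochev and Zanin \cite{CPSZ}, which in turn
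rests on noncommutative Calder\'on--Zygmund theory \cite{Parcet}. For
$1<q<\infty$, it uses either \cite{PST} or the theorem of Potapov and
Sukochev \cite{PS} on operator Lipschitz functions in $\Sp q$. None of
these results is used here, and neither is interpolation. They are
replaced by Lemmas~\ref{lem:decomposition} and~\ref{lem:weak}, which
take about a page and treat all $1\le q\le2$ together. A single
weighted estimate then replaces the separate analysis of adjacent and
distant dyadic blocks in \cite{HS}.

\subsection{Origin of the method}
Nazarov and Peller \cite{NP} proved the weak type estimate for rank one
perturbations by splitting the output into a part of small rank and a
part of small Hilbert--Schmidt norm. Tian \cite{Tian} recently built
splittings of this kind from Cuculescu's projections, for
H\"ormander--Mikhlin symbols.

Our splitting is a matrix analogue of the obstacle decomposition with
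which Ouyang, Spector and Stockdale \cite{OSS} bounded the Riesz
transforms. That decomposition has roots in \cite{BS}; see
\cite{Ouhabaz,BHV} for versions with non-self-adjoint generators. Here
the rank takes the place of the measure of the support, and a
quasicommutator takes the place of the Laplacian. The fixed point step
is the usual one for variational inequalities \cite{HaSt}. We have not
found Lemma~\ref{lem:decomposition} or Lemma~\ref{lem:weak} in the
literature.

From \cite{HS} we keep three ideas: subtracting $f(a)/a+f(b)/b$ from
the symbol, summing weak type bounds over dyadic scales by H\"older's
inequality, and proving sharpness with a diagonal symbol. The use of
duality in Section~\ref{sec:large} goes back to \cite{Arazy}.

\section{The boundedness of $S_\Psi:\Sp q\to\Sp p$, $1\le q\le2$}
\label{sec:small}

In this section and the next, all matrices are finite, and
\[
 \sigma=\frac r\alpha,\qquad \frac1p=\frac1q+\frac1\sigma .
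\]
It is convenient to use different nodes for the rows and the columns.
For $f\in\mathcal F_\alpha$ and $x,y\in[-1,1]^N$, put
\[
 \Psi=\bigl(f^{[1]}(x_j,y_k)\bigr)_{j,k=1}^N,\qquad
 \Lambda=\sum_{j=1}^N|x_j|^r+\sum_{k=1}^N|y_k|^r .
\]
Constants implied by $\lesssim$ depend only on $\alpha$, $r$ and $q$.

\begin{theorem}\label{thm:small}
If $1\le q\le2$, then every $N\times N$ matrix $A$ satisfies
\begin{equation}\label{eq:main}
 \|S_\Psi(A)\|_p\lesssim L_\alpha(f)\,\Lambda^{1/\sigma}\|A\|_q .
\end{equation}
\end{theorem}

Both sides of \eqref{eq:main} are homogeneous in $f$ and continuous in
$(x,y)$. In proving it, for any $q$, we may therefore assume that
\begin{equation}\label{eq:generic}
 L_\alpha(f)=1,\qquad x_j\ne0,\quad y_k\ne0,\quad x_j\ne y_k
 \quad\text{for all }j,k .
\end{equation}

We begin with the decomposition, which does not involve $f$.

\begin{lemma}\label{lem:decomposition}
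Let $x,y\in\mathbb R^N$ with $x_j\ne y_k$ for all $j,k$, let
$1\le q\le2$, and let $t>0$. Every $N\times N$ matrix $A$ can be
written as
\[
 A=B+i(D_xX-XD_y),
\]
where
\[
 \rank X\le t^{-q}\|A\|_q^q,\qquad \|B\|_2^2\le t^{2-q}\|A\|_q^q .
\]
\end{lemma}

\begin{proof}
The linear map $\Delta(X)=i(D_xX-XD_y)$ multiplies the $(j,k)$ entry
by $i(x_j-y_k)\ne0$, so it is invertible. Put
\[
 \pi(Y)=Y\varphi(|Y|),\qquad\text{where }\ 
 \varphi(s)=\frac t{\max\{s,t\}},\quad |Y|=(Y^*Y)^{1/2}.
\]
The map $\pi$ is continuous. It keeps the singular vectors of $Y$ and
replaces $s_n(Y)$ by $\min\{s_n(Y),t\}$. Hence
\[
 B\longmapsto\pi\bigl(B+\Delta^{-1}(A-B)\bigr)
\]
is a continuous map of the compact convex set $\{B:\|B\|_\infty\le t\}$
into itself. By Brouwer's theorem, it has a fixed point $B$. With
$X=\Delta^{-1}(A-B)$, we have
\[
 A=B+\Delta(X),\qquad B=\pi(B+X).
\]

Take a singular value decomposition $B+X=\sum_ns_n\xi_n\eta_n^*$. Then
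\[
 B=\sum_nb_n\xi_n\eta_n^*,\qquad X=\sum_nc_n\xi_n\eta_n^*,\qquad
 b_n=\min\{s_n,t\},\quad c_n=s_n-b_n .
\]
Since $X\eta_n=c_n\xi_n$ and $X^*\xi_n=c_n\eta_n$, the number
\[
 \langle\Delta(X)\eta_n,\xi_n\rangle
 =ic_n\bigl(\langle D_x\xi_n,\xi_n\rangle
           -\langle D_y\eta_n,\eta_n\rangle\bigr)
\]
is purely imaginary. Therefore
$b_n=\operatorname{Re}\langle A\eta_n,\xi_n\rangle$, and (c) gives
\[
 \sum_nb_n^q\le\|A\|_q^q .
\]
The bound on $\rank X$ follows because $b_n=t$ whenever $c_n\ne0$. The
bound on $\|B\|_2$ follows because $b_n^2\le t^{2-q}b_n^q$.
\end{proof}

\begin{lemma}\label{lem:weak}
Let $x,y,q$ be as in Lemma~\ref{lem:decomposition}. Suppose that
$M=(m_{jk})_{j,k=1}^N$ satisfies $|m_{jk}|\le1$ and that the matrix
$\bigl((x_j-y_k)m_{jk}\bigr)$ has rank at most $2$. Then every
$N\times N$ matrix $A$ satisfies
\[
 s_n(S_M(A))\le(3/n)^{1/q}\|A\|_q,\qquad n\ge1 .
\]
\end{lemma}

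\begin{proof}
We may assume $A\ne0$. Lemma~\ref{lem:decomposition} with
$t=(3/n)^{1/q}\|A\|_q$ gives $\rank X\le n/3$ and
$\|B\|_2^2\le t^2n/3$. Writing $(x_j-y_k)m_{jk}=u_jv_k+u'_jv'_k$, we
obtain
\[
 S_M(A)=S_M(B)+i\bigl(D_uXD_v+D_{u'}XD_{v'}\bigr).
\]
The last term has rank $\ell\le2n/3$. By (a) and \eqref{eq:HS},
\[
 s_n(S_M(A))\le s_{n-\ell}(S_M(B))
 \le\frac{\|B\|_2}{\sqrt{n/3}}\le t .\qedhere
\]
\end{proof}

The rank condition in Lemma~\ref{lem:weak} survives when the rows and
columns of $M$ are multiplied by scalars. To exploit this, we need a
symbol bounded by a product of weights. Following \cite{HS}, put
$h(a)=f^{[1]}(a,0)$, so that $f(a)=ah(a)$, and
\[
 R(a,b)=f^{[1]}(a,b)-h(a)-h(b).
\]

\begin{lemma}\label{lem:residual}
Let $L_\alpha(f)=1$ and $\gamma=\min\{1,\alpha\}$. If
$0<|a|,|b|\le\rho\le1$, then
\[
 (a-b)R(a,b)=bh(a)-ah(b),\qquad
 |R(a,b)|\le3\rho^{\alpha-\gamma}|ab|^{\gamma/2}.
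\]
\end{lemma}

\begin{proof}
The identity follows from $(a-b)f^{[1]}(a,b)=ah(a)-bh(b)$. It can be
rearranged as
\[
 R(a,b)=\frac ba\bigl(f^{[1]}(a,b)-h(b)\bigr)-h(b).
\]
Since $R$ is symmetric, we may assume $|b|\le|a|$. Then
\eqref{eq:pointwise} gives
\[
 |R(a,b)|\le|a|^\alpha\bigl(2|b/a|+|b/a|^\alpha\bigr)
 \le3|a|^{\alpha-\gamma}|b|^\gamma
 \le3\rho^{\alpha-\gamma}|ab|^{\gamma/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Assume \eqref{eq:generic}, and write $R$ also for the matrix
$(R(x_j,y_k))$. Then
\[
 S_\Psi(A)=D_{h(x)}A+AD_{h(y)}+S_R(A).
\]
Since $|h(a)|\le|a|^\alpha$, fact (b) bounds the $\Sp p$ quasi-norm of
each of the first two terms by $\Lambda^{1/\sigma}\|A\|_q$. It remains
to estimate $S_R(A)$.

\smallskip\noindent\textbf{Step 1: the scales.}
For $m\ge0$, define
\begin{gather*}
 w_m(a)=(2^m|a|)^{\gamma/2}\,\mathbf 1_{\{|a|\le2^{-m}\}},\qquad
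 A_m=D_{w_m(x)}AD_{w_m(y)},\\
 N_m=\#\{j:|x_j|>2^{-m}\}+\#\{k:|y_k|>2^{-m}\}.
\end{gather*}
The sequence $(N_m)$ is nondecreasing, $N_0=0$, and $N_m=2N$ for all
large $m$. Summing geometric series gives
\[
 \sum_{m\ge0}w_m(a)^2\le\frac1{1-2^{-\gamma}},\qquad
 \sum_{m:\,2^{-m-1}<|a|}2^{-mr}\le\frac{(2|a|)^r}{1-2^{-r}} .
\]
By the first inequality, the block columns $U=(D_{w_m(x)})_m$ and
$V=(D_{w_m(y)})_m$ have operator norm $\lesssim1$. They have finitely
many nonzero blocks, and the $A_m$ are the diagonal blocks of $UAV^*$.
Applying (c) to $UAV^*$, and summing the second inequality over the
nodes, we obtain
\begin{equation}\label{eq:sums}
 \sum_{m\ge0}\|A_m\|_q^q\lesssim\|A\|_q^q,\qquad
 \sum_{m\ge0}2^{-mr}N_{m+1}\lesssim\Lambda .
\end{equation}

\smallskip\noindent\textbf{Step 2: the singular values.}
Define a matrix $M_m$ by
\[
 M_m(j,k)=\frac{R(x_j,y_k)}{3\cdot2^{-m\alpha}\,w_m(x_j)w_m(y_k)}
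 \qquad\text{if }|x_j|,|y_k|\le2^{-m},
\]
and $M_m(j,k)=0$ otherwise. By Lemma~\ref{lem:residual} with
$\rho=2^{-m}$, it satisfies the hypotheses of Lemma~\ref{lem:weak}.
The matrices $S_R(A)$ and $3\cdot2^{-m\alpha}S_{M_m}(A_m)$ agree
outside a total of $N_m$ rows and columns, so their difference has rank
at most $N_m$. If $n>2N_m$, then $n-N_m>n/2$, and (a) and
Lemma~\ref{lem:weak} give
\begin{equation}\label{eq:singular}
 s_n(S_R(A))\le3\cdot2^{-m\alpha}s_{n-N_m}\bigl(S_{M_m}(A_m)\bigr)
 \le18\cdot2^{-m\alpha}n^{-1/q}\|A_m\|_q .
\end{equation}

\smallskip\noindent\textbf{Step 3: the summation.}
Each $n\in\{1,\dots,N\}$ lies in one of the ranges
$2N_m<n\le2N_{m+1}$, and we use \eqref{eq:singular} with that $m$.
Since $1-p/q=p/\sigma>0$ and $\alpha=r/\sigma$,
\begin{align*}
 \|S_R(A)\|_p^p
 &\lesssim\sum_{m\ge0}2^{-m\alpha p}\|A_m\|_q^p
     \sum_{n=1}^{2N_{m+1}}n^{-p/q}
 \lesssim\sum_{m\ge0}\|A_m\|_q^p\bigl(2^{-mr}N_{m+1}\bigr)^{p/\sigma}\\
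 &\le\Bigl(\sum_{m\ge0}\|A_m\|_q^q\Bigr)^{p/q}
     \Bigl(\sum_{m\ge0}2^{-mr}N_{m+1}\Bigr)^{p/\sigma}
 \lesssim\|A\|_q^p\,\Lambda^{p/\sigma},
\end{align*}
by H\"older's inequality and \eqref{eq:sums}.
\end{proof}

\section{The boundedness of $S_\Psi:\Sp q\to\Sp p$, $2<q\le\infty$}
\label{sec:large}

\begin{theorem}\label{thm:large}
Estimate \eqref{eq:main} also holds for $2<q\le\infty$.
\end{theorem}

\begin{proof}
Suppose that $p>2$. The map $S_\Psi$ is its own adjoint for the pairing
$\operatorname{Tr}(AB^{\mathsf T})=\sum_{j,k}a_{jk}b_{jk}$. Its norm
from $\Sp q$ to $\Sp p$ therefore equals its norm from $\Sp{p'}$ to
$\Sp{q'}$, where primes denote conjugate exponents. Since $1<p'<2$ and
$1/q'=1/p'+1/\sigma$, Theorem~\ref{thm:small} applies.

Suppose that $p\le2$, and assume \eqref{eq:generic}. We factor through
$\Sp2$. Choose $\theta\in[0,1]$ with
\[
 \frac\theta\sigma=\frac12-\frac1q,\qquad
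 \frac{1-\theta}\sigma=\frac1p-\frac12 .
\]
Put $E=D_{|x|^\alpha}$, $F=D_{|y|^\alpha}$ and
$m_{jk}=f^{[1]}(x_j,y_k)/(|x_j|^\alpha+|y_k|^\alpha)$. Then
$|m_{jk}|\le1$ by \eqref{eq:pointwise}, and $M=(m_{jk})$ satisfies
\[
 S_\Psi(A)=E^{1-\theta}S_M(E^\theta A)+S_M(AF^\theta)F^{1-\theta}.
\]
By (b) and \eqref{eq:HS},
\[
 \|E^{1-\theta}S_M(E^\theta A)\|_p
 \le\|E\|_\sigma^{1-\theta}\|E^\theta A\|_2
 \le\|E\|_\sigma\|A\|_q\le\Lambda^{1/\sigma}\|A\|_q .
\]
The second term is estimated in the same way.
\end{proof}

\section{Sharpness of the exponent condition}

From now on, $p$ and $q$ are arbitrary in $(0,\infty]$.

\begin{theorem}\label{thm:sharp}
If \eqref{eq:condition} fails, then $S_{\dd}:\Sp q\to\Sp p$ is
unbounded for some $f\in\mathcal F_\alpha$ and some $\lambda\in\ell^r$
with terms in $(0,1]$.
\end{theorem}

\begin{proof}
Choose $\beta>1/r$ with $1/p>\alpha\beta+\min\{1,1/q\}$, and put
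$\lambda_j=j^{-\beta}$. Then $\lambda\in\ell^r$. Let $f(t)=0$ for
$t\le0$, and
\[
 f(t)=\frac\beta{2\pi}\,t^{\alpha+1+1/\beta}\sin\bigl(2\pi t^{-1/\beta}\bigr),
 \qquad 0<t\le1 .
\]
For $0<t\le1$, we have
\[
 f'(t)=\frac{\beta(\alpha+1)+1}{2\pi}\,t^{\alpha+1/\beta}
       \sin\bigl(2\pi t^{-1/\beta}\bigr)
       -t^\alpha\cos\bigl(2\pi t^{-1/\beta}\bigr),
\]
so $f\in\mathcal F_\alpha$. Since $f(\lambda_j)=0$ and
$f'(\lambda_j)=-j^{-\alpha\beta}$, the matrix $\dd$ is diagonal, with
diagonal entries $-j^{-\alpha\beta}$.

Let $I_N$ be the $N\times N$ identity matrix and $J_N$ the $N\times N$
matrix of ones. Then $\|I_N\|_q=N^{1/q}$, $\|J_N\|_q=N$, and
\[
 \|S_{\dd}(I_N)\|_p=\|S_{\dd}(J_N)\|_p\ge N^{1/p-\alpha\beta}.
\]
Boundedness would give $N^{1/p-\alpha\beta}\le CN^{\min\{1,1/q\}}$ for
all $N$, contrary to the choice of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
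Theorem~\ref{thm:sharp} shows that (i) implies (ii). Assume (ii), and
put $q_0=\max\{1,q\}$ and $1/p_0=1/q_0+\alpha/r$. Then $p_0\le p$ and
$q\le q_0$. Let $A$ be supported in the first $N$ rows and columns.
Theorems~\ref{thm:small} and~\ref{thm:large}, with exponents $p_0,q_0$
and $x=y=(\lambda_j)_{j\le N}$, give
\[
 \|S_{\dd}(A)\|_p\le\|S_{\dd}(A)\|_{p_0}
 \lesssim L_\alpha(f)\|\lambda\|_{\ell^r}^\alpha\|A\|_{q_0}
 \le L_\alpha(f)\|\lambda\|_{\ell^r}^\alpha\|A\|_q .
\]
The constant does not depend on $N$, so $S_{\dd}$ extends boundedly to
$\Sp q$.
\end{proof}

\section{Final remarks}

Lemma~\ref{lem:weak} also proves the matrix case of the weak $(1,1)$
theorem of \cite{CPSZ}, which answered the question of Nazarov and
Peller \cite{NP}, with an explicit constant. We do not treat general
semifinite von Neumann algebras, since the fixed point argument above
is finite-dimensional.

\begin{corollary}
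Let $H,K,Z$ be $N\times N$ matrices with $H,K$ self-adjoint, and let
$f:\mathbb R\to\mathbb C$ be Lipschitz. Then
\[
 \sup_{n\ge1}n\,s_n\bigl(f(H)Z-Zf(K)\bigr)
 \le3\operatorname{Lip}(f)\,\|HZ-ZK\|_1 .
\]
\end{corollary}

\begin{proof}
We may assume that $\operatorname{Lip}(f)=1$ and, after multiplying $Z$
on both sides by unitaries, that $H=D_x$ and $K=D_y$. By continuity, we
may also assume that $x_j\ne y_k$ for all $j,k$. Apply
Lemma~\ref{lem:weak} with $q=1$, $A=HZ-ZK$ and
$m_{jk}=(f(x_j)-f(y_k))/(x_j-y_k)$.
\end{proof}

\end{document}
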